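\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cO}{\mathcal O}
\newcommand{\sR}{\mathsf R}
\newcommand{\bT}{\mathbb T}
\newcommand{\rH}{\mathrm H}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
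\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\ovl}{\overline}
\newcommand{\ve}{\varepsilon}

\title{R=T for orthogonal Shimura varieties with one set of Taylor--Wiles places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the almost minimal $\sR=\bT$ theorem of Peng and Whitmore for orthogonal Shimura varieties. It uses no patching, and it controls the ramification at Taylor--Wiles places by Casselman's criterion for temperedness. We deduce their theorem on automorphic representations with a supercuspidal component, for arbitrary weight and signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Peng and Whitmore \cite{PW} identify the deformation ring of a rigid self-dual Galois representation of a totally real field $F$ with a Hecke algebra of an orthogonal Shimura variety, and show that the middle cohomology is free over it. This article gives a shorter proof of that result, in both the symplectic and the orthogonal case (Theorem~\ref{RT}). From it we deduce their main theorem, which concerns a fixed automorphic representation (Theorem~\ref{main}).

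The method goes back to Wiles and Taylor--Wiles \cite{Wil,TW}. Clozel, Harris and Taylor \cite{CHT} carried it to definite unitary groups, and Thorne \cite{Tho} allowed auxiliary places with repeated Frobenius eigenvalues. Rigid representations were introduced in \cite{LTXZZ} for unitary Shimura varieties. Whitmore \cite{Whi} extended Thorne's method to reductive groups, and Zhang \cite{Zha} treated definite classical groups of full level.

Here is the setting of the main theorem. Let $\Pi$ be a regular algebraic self-dual cuspidal representation of $\GL_{2m}(\mathbb A_F)$ of weight $\xi$ and trivial central character, unramified outside a finite set $\Sigma$ of finite places. Let $E\subset\mathbb C$ be a number field such that the Galois representations $\rho_{\Pi,\lambda}$ are defined over its completions $E_\lambda$. We are given
\begin{itemize}
\item a quadratic space $V$ over $F$ of dimension $2m+1$, with signature $(2m+1,0)$ or $(2m-1,2)$ at each real place;
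\item a neat compact open subgroup $K=\prod_vK_v$ of $\SO(V)(\mathbb A_F^\infty)$, hyperspecial outside $\Sigma$;
\item a cuspidal representation $\pi$ of $\SO(V)(\mathbb A_F)$ with $\pi^K\ne0$, whose functorial lift is $\Pi$.
\end{itemize}
Let $d$ be the dimension of the Shimura variety $\Sh(V,K)$, and $\sL_{\xi,\lambda}$ its $\cO_\lambda$-local system of weight $\xi$. For $\lambda\mid\ell$, let $\bT_\lambda$ be the $\cO_\lambda$-algebra of Hecke operators away from $\Sigma$ and $\ell$ on $\rH^d(\Sh(V,K),\sL_{\xi,\lambda})$. The eigenvalues of $\Pi$ modulo $\lambda$ define a maximal ideal $\fm_\lambda$ of the abstract Hecke algebra. When $\ovl\rho_{\Pi,\lambda}$ is absolutely irreducible and $\ell$ is large, let $\sR_\lambda$ classify its self-dual deformations that are Fontaine--Laffaille above $\ell$ and unramified outside $\Sigma$ and $\ell$.

\begin{mainthm}\label{main}
Assume that $\Pi_{v_0}$ is supercuspidal for some finite place $v_0$. For all but finitely many $\lambda$, the representation $\ovl\rho_{\Pi,\lambda}$ is absolutely irreducible, and
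\begin{enumerate}
\item there is a canonical isomorphism $\sR_\lambda\cong\bT_{\lambda,\fm_\lambda}$, both rings being equal to $\cO_\lambda$;
\item $\rH^d(\Sh(V,K),\sL_{\xi,\lambda})_{\fm_\lambda}$ is a nonzero finite free $\bT_{\lambda,\fm_\lambda}$-module.
\end{enumerate}
\end{mainthm}

\begin{rem*}
The main theorem of \cite{PW} also assumes that $\sL_{\xi,\lambda}$ is constant or that $d=0$. We do not need this.
\end{rem*}

The proof departs from \cite{PW} in four ways.

First, one must show that the monodromy operator vanishes at a Taylor--Wiles place. In \cite{PW} this is done with Solleveld's correspondence for principal series, its comparison with Arthur's, Kazhdan--Lusztig triples, and the parahoric theory of \cite{Whi}. We move one exponent of the local representation into the antidominant chamber by intertwining operators of rank one. An antidominant exponent of a tempered representation is unitary, so the parameter is a sum of characters (Proposition~\ref{local}). The level-raising places are treated in the same way.

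Second, we do not compare the auxiliary level with the original one exactly. A projector in the manner of Hida makes the original module a direct summand, which is enough for freeness. The only Hecke algebra computation is in the group algebra of the extended affine Weyl group, as in \cite{KT}.

Third, we use a single set of Taylor--Wiles places, and replace patching by Brochard's freeness criterion \cite{Bro}, which de Smit had conjectured for this purpose. We include its short proof, due to Brochard, Iyengar and Khare \cite{BIK}. Only upper bounds on tangent spaces are then needed. Framed deformations, the geometry of symplectic and orthogonal lifting rings, and the trace of complex conjugation play no role.

Finally, we compute $\sR_\lambda$ on a definite quadratic space, so the torsion vanishing theorems of \cite{Pen,YZ} are not used. Rigidity is proved by the argument of \cite{LTXZZ}, which \cite{PW} adapts to $\mathrm{GSp}_{2m}$. We observe that the case of $\GL_{2m}$ suffices.

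The deep results that we quote are the endoscopic classification, the existence and local properties of automorphic Galois representations, and, in \S\ref{s:rigid} only, change of level for unitary groups. All three are inputs to \cite{PW} as well.

\subsection{Notation and conventions}

\begin{itemize}
\item We fix $N\ge3$, and put $m=\lfloor N/2\rfloor$ and $n=2m$. The letter $V$ denotes a quadratic space of dimension $N$ over $F$, and $G=\SO(V)$.
\item For a finite place $v$, let $\kappa_v$ be the residue field, $q=q_v$ its order, $\varpi$ a uniformizer and $I_v$ the inertia group. Let $\phi_v$ be a \emph{geometric} Frobenius element, corresponding to $\varpi$ under class field theory.
\item We fix an odd prime $\ell$ and an identification $\mathbb C\cong\ovl{\mathbb Q}_\ell$. The cyclotomic character is $\ve$. The ring of integers of a finite extension of $\mathbb Q_\ell$ is $\cO$, with maximal ideal $\lambda$ and residue field $\kappa$. We write $\ovl M=M/\lambda M$ and $h^i=\dim_\kappa\rH^i$.
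\item Put $F'=F(\mu_\ell)$ if $N$ is odd. If $N$ is even, put $F'=F(\sqrt{\mathfrak d},\mu_\ell)$, where $\mathfrak d$ is the discriminant of $V$.
\end{itemize}

\section{Preliminaries}

\subsection{Automorphic representations}

Call a cuspidal representation $\Pi$ of $\GL_k(\mathbb A_F)$ \emph{regular} if its infinitesimal character at each real place consists of $k$ distinct elements of $\frac N2+\mathbb Z$. A twist of such a $\Pi$ is regular algebraic. We use the following known results.
\begin{enumerate}
\item[(A1)] A regular $\Pi$ has a semisimple $\ell$-adic Galois representation $\rho_\Pi$, which corresponds to $\Pi_v\otimes|\det|^{1-N/2}$ at almost all $v$ \cite{HLTT}.
\item[(A2)] Suppose also that $k=n$ and $\Pi$ is self-dual. Then every $\Pi_v$ is tempered, and the correspondence holds at every finite place, up to Frobenius semisimplification. If $v\mid\ell$ and $\Pi_v$ is unramified, then $\rho_\Pi$ is crystalline at $v$. Its Hodge--Tate weights are the entries of the infinitesimal character plus $\frac N2-1$. For odd $N$ it is symplectic with multiplier $\ve^{2-N}$. See \cite[Theorem~2.1.1]{BLGGT} and \cite{Car}.
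\item[(A3)] A discrete automorphic representation $\pi$ of $G$ has a lift to an isobaric representation $\Pi$ of $\GL_n$, matching infinitesimal characters and almost all Satake parameters \cite{Art,Shi}.
\item[(A4)] If this lift is cuspidal, then each $\pi_v$ lies in the packet of the parameter of $\Pi_v$. Conversely, if $N$ is odd and $\Pi$ is cuspidal of symplectic type, every member of its global packet for $G$ is discrete automorphic. See \cite{Art}, \cite[Theorem~3.17]{Ish} and \cite[Theorem~2.6]{CZ}.
\item[(A5)] The local correspondence of these references extends the Satake correspondence, and tempered parameters have tempered packets. Let $\chi_1,\dots,\chi_k$ be unitary characters, and $\pi_0$ a tempered representation with parameter $\varphi_0$. The summands of the representation induced from $\chi_1\otimes\dots\otimes\chi_k\otimes\pi_0$ have parameter $\varphi_0\oplus\bigoplus_i(\chi_i\oplus\chi_i^{-1})$.
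\end{enumerate}
As in \cite{PW}, statements (A3)--(A5) rest on Arthur's classification and inherit its prerequisites.

\subsection{Spherical representations}\label{s:sph}

Consider a reductive group over $F_v$ with a fixed minimal parabolic subgroup. For a character $\chi$ of the minimal Levi subgroup, let $\Ind(\chi)$ be the normalized induction. Define the real part $\re\chi$ so that $\re|\cdot|^s=s$ for real $s$. Call $\chi$ \emph{antidominant} if $\langle\re\chi,\gamma^\vee\rangle\le0$ for all positive roots $\gamma$.

If $\chi$ is not antidominant, some simple root $\gamma$ has $\langle\re\chi,\gamma^\vee\rangle>0$. We call the passage from $\chi$ to $s_\gamma\chi$ a \emph{descent}. A descent lowers the number of positive roots that pair positively with $\re\chi$, so finitely many descents make $\chi$ antidominant.

Suppose that the group is semisimple and that an irreducible tempered representation embeds in $\Ind(\chi)$. Casselman's criterion \cite[Proposition~III.2.2]{Wal} says that $\re\chi$ is a nonnegative combination of positive roots. If $\chi$ is also antidominant, then $(\re\chi,\re\chi)\le0$. Thus
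\begin{equation}\label{casselman}
\pi\text{ tempered},\quad\pi\hookrightarrow\Ind(\chi),\quad\chi\text{ antidominant}\quad\Longrightarrow\quad\chi\text{ unitary}.
\end{equation}

Suppose that $N$ is odd and $G$ is not split at $v$. After scaling, $V_v$ is the sum of $m-1$ hyperbolic planes and the form $\mathrm{Nm}(x)+\varpi y^2$, where $\mathrm{Nm}$ is the norm of the unramified quadratic extension. We call the stabilizer of the standard lattice \emph{almost hyperspecial}. It is the special maximal subgroup studied in \cite[\S2.4]{PW}.

\begin{lm}\label{spherical}
Take either a split reductive group with a hyperspecial subgroup, or a nonsplit odd special orthogonal group with an almost hyperspecial subgroup. An irreducible representation $\sigma$ with a nonzero fixed vector embeds in $\Ind(\chi)$ for some unramified antidominant $\chi$.
\end{lm}

\begin{proof}
By \cite[Proposition~2.6]{Cas}, $\sigma$ embeds in some unramified $\Ind(\chi)$, and it contains the spherical line. For a descent $\chi\mapsto s_\gamma\chi$, the intertwining integral $\Ind(\chi)\to\Ind(s_\gamma\chi)$ converges. By \cite[Theorem~3.1]{Cas}, it multiplies the normalized spherical vector by
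\[
\frac{1-q^{-1}z}{1-z},\quad z=\chi(\gamma^\vee(\varpi)),
\qquad\text{or by}\qquad
\frac{(1-q^{-3/2}z)(1+q^{-1/2}z)}{1-z^2},\quad z=\chi_{m-1}(\varpi).
\]
The second formula is for the short root of the nonsplit group. (There the sets on which the ternary form has absolute value at most $1,q,q^2,q^3,\dots$ have volumes $1,q,q^3,q^4,\dots$.) Since $|z|<1$, the factor is nonzero. So the operator is injective on $\sigma$, and we may iterate.
\end{proof}

\begin{cor}\label{steinberg}
An irreducible tempered representation with a nonzero almost hyperspecial fixed vector has as parameter the sum of the Steinberg parameter of $\GL_2$ and $n-2$ unramified characters.
\end{cor}

\begin{proof}
By Lemma~\ref{spherical} and \eqref{casselman}, it is a summand of a unitary unramified principal series. The trivial representation of the anisotropic $\SO_3$ has the Steinberg parameter. Now apply (A5).
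\end{proof}

\subsection{A freeness criterion}

\begin{lm}[\cite{Bro,BIK}]\label{free}
Let $A\to B$ be a local map of complete Noetherian local $\kappa$-algebras with residue field $\kappa$. Suppose that $A$ is Artinian of embedding dimension $r$, and that $\fm_B$ is generated by $r$ elements. Let $M\ne0$ be a $B$-module that is finite free over $A$. Then $M$ is free over $B$, and $B/\fm_AB$ is an Artinian complete intersection.
\end{lm}

\begin{proof}
Write $B=S/\mathfrak a$ with $S=A[[y_1,\dots,y_r]]$. The local ring $(S,\fn)$ is Cohen--Macaulay of dimension $r$ and embedding dimension $2r$. So the image of $\mathfrak a$ in $\fn/\fn^2$ has dimension at least $r$. The annihilator $\mathfrak b$ of $M$ in $S$ contains $\mathfrak a$ and is $\fn$-primary. By prime avoidance, $\mathfrak b$ contains a regular sequence $z_1,\dots,z_r$ that is linearly independent in $\fn/\fn^2$.

As $M$ is flat over $A$, its minimal free resolution over $S$ reduces to a minimal free resolution over the regular ring $S/\fm_AS$. Hence $M$ has finite projective dimension over $S$. Finiteness of projective dimension persists on dividing a local ring by a nonzerodivisor that kills the module and is not in the square of the maximal ideal \cite[(27.5)]{Nag}. So $M$ has finite projective dimension over the Artinian ring $S/(z_1,\dots,z_r)$, and is therefore free over it. In particular $\mathfrak b=(z_1,\dots,z_r)$.

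The composite $\mathfrak a\to\mathfrak b/\fn\mathfrak b\to\fn/\fn^2$ has rank at least $r$, so its first map is onto. By Nakayama's lemma $\mathfrak a=\mathfrak b$. Thus $M$ is free over $B$, and $B/\fm_AB=\kappa[[y_1,\dots,y_r]]/(z_1,\dots,z_r)$.
\end{proof}

\section{Deformation}

\begin{setup}\label{galois}\leavevmode
\begin{itemize}
\item Let $\ovl\rho\colon\Gal_F\to\GL_n(\kappa)$ be absolutely irreducible and preserve a perfect pairing up to the multiplier $\ve^{2-N}$. The pairing is alternating for odd $N$ and symmetric for even $N$.
\item Let $\fg$ be the module of skew-adjoint endomorphisms. Under the trace form it is the orthogonal complement of the self-adjoint ones. So it is a self-dual direct summand of $\mathfrak{sl}_n$ and of $\mathfrak{gl}_n$, and $\rH^0(F,\fg)=0$.
\item Let $a\le b$ be integers with $\ell>2(b-a)+2$. Assume that $\ell>n$ and that $\ell$ is unramified in $F$.
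\item Let $\Sigma^{\min}$ and $\Sigma^\lr$ be disjoint finite sets of finite places prime to $\ell$, with $\Sigma^\lr=\emptyset$ for even $N$. Let $\Sigma$ be a finite set of finite places containing both and the places above $\ell$.
\end{itemize}
\end{setup}

\subsection{Deformation problems}

A deformation $\rho$ of $\ovl\rho$ is \emph{self-dual} if $\rho\cong\rho^\vee\otimes\ve^{2-N}$. By Schur's lemma its pairing is unique up to a unit, and so has the same sign as the residual one. As $\ell$ is odd, Hensel's lemma puts the pairing in standard form and rescales a strict equivalence to an isometry. Self-dual deformations are therefore the same as the $\mathrm{GSp}_n$- or $\mathrm{GO}_n$-valued deformations with fixed multiplier of \cite{PW}. Their universal rings are topologically generated by traces of Frobenius elements \cite{Cay}.

\begin{defi}\label{rigid}
The representation $\ovl\rho$ is \emph{rigid} if it is unramified outside $\Sigma^{\min}$ and $\ell$, and
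\begin{enumerate}
\item $\rH^0(F_v,\fg(1))=0$ for $v\in\Sigma^{\min}$;
\item for $v\in\Sigma^\lr$, we have $\ell\nmid q^2-1$, and $q^m$ is a simple eigenvalue of $\ovl\rho(\phi_v)$;
\item for $v\mid\ell$, it is Fontaine--Laffaille with regular weights in $[a,b]$.
\end{enumerate}
\end{defi}

In place of (1), \cite{PW} asks that every local lifting be minimally ramified. The minimally ramified condition is smooth, with tangent space of dimension $h^0(F_v,\fg)$ \cite[Theorem~1.1]{Bo1}. Since $h^1(F_v,\fg)=h^0(F_v,\fg)+h^0(F_v,\fg(1))$, the two requirements are equivalent.

Assume from now on that $\ovl\rho$ is rigid. For $v\in\Sigma^\lr$, the eigenvalue $q^{m-1}$ is simple as well, by duality. A deformation then splits under $\phi_v$ as an orthogonal sum $Y\oplus Y'$, where $Y$ has rank two and residual eigenvalues $q^m,q^{m-1}$. Let $\sR$ classify the self-dual deformations such that
\begin{itemize}
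\item at $v\in\Sigma^\lr$, inertia preserves $Y$ and is trivial on $Y'$, and $\phi_v$ has characteristic polynomial $(x-q^m)(x-q^{m-1})$ on $Y$;
\item at $v\mid\ell$, the deformation is Fontaine--Laffaille with weights in $[a,b]$;
\item at all other finite places outside $\Sigma^{\min}$, it is unramified.
\end{itemize}
Let $D_v\subset\rH^1(F_v,\fg)$ be the tangent space of the condition at $v$. It is zero at real places.

\begin{lm}\label{count}
Summing over all places, $\sum_v\bigl(\dim D_v-h^0(F_v,\fg)\bigr)\le0$.
\end{lm}

\begin{proof}
The unramified places and those in $\Sigma^{\min}$ contribute zero.

Let $v\in\Sigma^\lr$. A first-order deformation is the sum of an unramified deformation of $\ovl Y'$ and a deformation of $\ovl Y$ with constant diagonal Frobenius. The latter is determined by a Frobenius-equivariant homomorphism $I_v\to\mathfrak{sl}(\ovl Y)$. These form a line, because $1,q,q^{-1}$ are distinct in $\kappa$. Hence
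\[
\dim D_v\le h^0(F_v,\mathfrak{sp}(\ovl Y'))+1=h^0(F_v,\mathfrak{sp}(\ovl Y')\oplus\mathfrak{sl}(\ovl Y))\le h^0(F_v,\fg).
\]

Put $u=m^2$ for odd $N$, and $u=m(m-1)$ for even $N$. A place $v\mid\ell$ contributes $[F_v:\mathbb Q_\ell]u$ by \cite[Theorem~5.2]{Bo2}. It remains to see that $h^0(F_v,\fg)\ge u$ for real $v$. For odd $N$, the eigenspaces of complex conjugation are Lagrangian, so $h^0=m^2$. For even $N$ they are orthogonal, of dimensions $k$ and $n-k$ say, so $h^0=\binom k2+\binom{n-k}2\ge m(m-1)$.
\end{proof}

\subsection{Taylor--Wiles deformations}

In this subsection $\kappa$ contains the eigenvalues of all elements of $\ovl\rho(\Gal_F)$. The condition below is a self-dual form of the one in \cite{Tho}; compare \cite{Whi,Zha}.

A \emph{Taylor--Wiles place} is a place $v\notin\Sigma$ that splits completely in $F'$, together with an eigenvalue $\alpha\ne\pm1$ of $\ovl\rho(\phi_v)$. Then $q\equiv1\pmod\ell$, and $\ovl\rho(\phi_v)$ is an isometry. Let $\Delta_v$ be the maximal $\ell$-power quotient of $\kappa_v^\times$. Define $f=f_v\colon\kappa^\times\to\{0,\pm1\}$ by
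\[
f(\alpha)=1,\qquad f(\alpha^{-1})=-1,\qquad f(\beta)=0\text{ for all other }\beta.
\]
A deformation splits under $\phi_v$ as $\bigoplus_\beta Y_\beta$, according to residual eigenvalues. We impose the closed condition
\begin{equation}\label{TWcond}
I_v\text{ acts on each }Y_\beta\text{ by the scalar }\psi^{f(\beta)},\text{ for a single character }\psi.
\end{equation}
The character $\psi$ is residually trivial and invariant under $\phi_v$. By class field theory it factors through $\Delta_v$.

Let $Q$ be a finite set of Taylor--Wiles places, and put $\Delta=\prod_{v\in Q}\Delta_v$. Define $\sR^Q$ like $\sR$, but with no condition at $Q$. Let $\sR_Q$ be its quotient defined by \eqref{TWcond} at all $v\in Q$. The characters $\psi$ make $\sR_Q$ an $\cO[\Delta]$-algebra, whose quotient by the augmentation ideal is $\sR$.

\begin{prop}\label{places}
Suppose that $\ell>2(n+1)$ and that $\ovl\rho|_{\Gal_{F'}}$ is absolutely irreducible. Then $Q$ can be chosen so that the maximal ideal of $\ovl\sR_Q$ is generated by $\#Q$ elements.
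\end{prop}

\begin{proof}
At a Taylor--Wiles place, let $p_\beta$ be the projector onto $\ovl Y_\beta$. Its adjoint is $p_{\beta^{-1}}$, so $z=p_\alpha-p_{\alpha^{-1}}$ lies in $\fg$. The tangent space of \eqref{TWcond} is spanned by the unramified classes and one class $tz$, where $t\colon\Gal_{F_v}\to\kappa$ is a ramified homomorphism. Its dimension is $h^0(F_v,\fg)+1$. By local duality, its annihilator consists of the unramified classes $c$ with $\tr(z\,c(\phi_v))=0$.

By the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} and Lemma~\ref{count}, the tangent space of $\ovl\sR_Q$ has dimension at most $\#Q$ plus that of the dual Selmer group. Enlarging $Q$ can only shrink the latter group. So it suffices, given a cocycle $c$ with nonzero class in $\rH^1(F,\fg(1))$, to find infinitely many Taylor--Wiles places with $\tr(z\,c(\phi_v))\ne0$.

Let $\Gamma=\ovl\rho(\Gal_{F'})=\Gal(F''/F')$. Since $\Gamma$ is absolutely irreducible and $\ell>2(n+1)$, we have $\rH^1(\Gamma,\mathfrak{sl}_n)=0$, and the semisimple elements of $\Gamma$ span $\mathfrak{gl}_n$ \cite[Theorem~A.9]{Tho}. As $\ell\nmid[F':F]$, it follows that $\rH^1(F''/F,\fg(1))=0$. So $c(\tau)\ne0$ for some $\tau\in\Gal_{F''}$. By the spanning property, there is $\sigma_0\in\Gal_{F'}$ with semisimple image and an eigenprojector $p_\alpha$ such that $\tr(p_\alpha c(\tau))\ne0$. Since $c(\tau)$ is skew-adjoint,
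\[
\tr(z\,c(\tau))=2\tr(p_\alpha c(\tau))\ne0.
\]
In particular $z\ne0$, that is, $\alpha\ne\pm1$. Now $c(\tau\sigma_0)=c(\tau)+c(\sigma_0)$, so $\tr(z\,c(\sigma))\ne0$ for $\sigma=\sigma_0$ or $\sigma=\tau\sigma_0$. Apply the Chebotarev theorem to this $\sigma$.
\end{proof}

\section{An almost minimal R=T theorem}

\subsection{Cohomology and Hecke algebras}

We add the following to Setup~\ref{galois}.

\begin{setup}\leavevmode
\begin{itemize}
\item The space $V$ has signature $(N,0)$ or $(N-2,2)$ at each real place, and is not split at $\Sigma^\lr$.
\item The group $K=\prod_vK_v$ is neat, almost hyperspecial at $\Sigma^\lr$, and hyperspecial outside $\Sigma^{\min}\cup\Sigma^\lr$. Put $d=\dim\Sh(V,K)$.
\item The $\cO$-local system $\sL$ comes from a lattice in an algebraic representation of weight $\xi$. At each real place, its infinitesimal character lifts to $n$ distinct numbers. These lie in $[a,b]$ after adding $\frac N2-1$.
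\item For $v\notin\Sigma$, the Hecke polynomial is the one whose roots are $q^{N/2-1}$ times the $n$ Satake parameters. The coefficients of these polynomials generate an $\cO$-algebra $\bT^\Sigma$. Equating them with the characteristic polynomials of the $\ovl\rho(\phi_v)$ defines an ideal $\fm\supset\lambda$.
\item Put $M=\rH^d(\Sh(V,K),\sL)_\fm$, and let $\bT_\fm$ be the image of $\bT^\Sigma$ in $\End_\cO(M)$.
\end{itemize}
\end{setup}

\begin{thm}\label{RT}
Suppose that $M\ne0$ and that
\begin{enumerate}
\item[(D0)] $\ell>2(b-a)+2$, and $\ell$ is unramified in $F$;
\item[(D1)] $\ell>2(n+1)$;
\item[(D2)] $\ovl\rho|_{\Gal_{F'}}$ is absolutely irreducible;
\item[(D3)] $\ovl\rho$ is rigid;
\item[(D4)] $\rH^i(\Sh(V,K'),\sL/\lambda)_{\fm\cap\bT^{\Sigma'}}=0$ for $i\ne d$, whenever $\Sigma'\supset\Sigma$ is finite and $K'=K'_{\Sigma'}K^{\Sigma'}$ is open in $K$.
\end{enumerate}
Then there is a canonical isomorphism $\sR\cong\bT_\fm$ of complete intersections, finite flat over $\cO$, and $M$ is finite free over $\bT_\fm$.
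\end{thm}

\begin{rem}
This is the theorem of \cite[\S4.4]{PW}, with the conventions of its proof written out. At $\Sigma^\lr$, the condition $\ell\nmid q^2-1$ is that of \cite[\S3.6]{PW} (the negation is missing in \S4.1 there), and the special subgroup is that of \cite[\S2.4]{PW}. For odd $N$, the algebra $\bT^\Sigma$ is the whole spherical Hecke algebra, and distinctness of the weights is automatic. For even $N$, it is the part invariant under the outer automorphism, on which a multiset of eigenvalues defines a character; distinctness is the regularity of functorial lifts used in \cite{PW}. None of this affects Theorem~\ref{main}.
\end{rem}

For a set $Q$ of Taylor--Wiles places, possibly empty, and an open subgroup $J\subset K_Q$, put
\[
M(J)=\rH^d(\Sh(V,K^QJ),\sL)_{\fm\cap\bT^{\Sigma\cup Q}}.
\]
Let $\bT(J)$ be the image of $\bT^{\Sigma\cup Q}$ in its endomorphism ring. The next lemma does not use (D4).

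\begin{lm}\label{hecke}
Suppose that $M(J)$ is nonzero and torsion-free.
\begin{enumerate}
\item For $\bT^{\Sigma\cup Q}$ and the Hecke operators at $Q$, the module $M(J)\otimes\mathbb C$ is a direct sum of spaces $\pi_Q^J$, compatibly with change of $J$. Each $\pi$ is cuspidal and everywhere tempered. Its lift $\Pi$ is regular, self-dual and cuspidal, with $\ovl\rho_\Pi\cong\ovl\rho$.
\item There is a unique surjection $\sR^Q\to\bT(J)$ taking characteristic polynomials of Frobenius to Hecke polynomials.
\end{enumerate}
\end{lm}

\begin{proof}
By \cite{Fra,FS}, the complex cohomology is the sum of its cuspidal and Eisenstein parts. The eigensystems in the latter are induced from cuspidal representations of proper Levi subgroups, with the infinitesimal character given by $\xi$. Apply (A3) to $G$ or to the orthogonal factor of the Levi subgroup (using automorphic induction if that factor is a torus). Every eigensystem then lifts to an isobaric sum $\Pi_1\boxplus\dots\boxplus\Pi_s$ of regular cuspidal representations, with $s\ge2$ in the Eisenstein case. If it occurs in $M(J)$, then $\bigoplus_i\rho_{\Pi_i}$ reduces to $\ovl\rho$, so $s=1$. Now (A2), (A4) and (A5) give (1).

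By (1), $\bT(J)$ is a subring of a product of fields, and it contains the traces of the product of the $\rho_\Pi$. Carayol's theorems \cite[Th\'eor\`emes~1, 2]{Cay} give a self-dual deformation over $\bT(J)$ with these traces. Each $\rho_\Pi$ satisfies the local conditions of $\sR^Q$, by (A2), (A4), (A5) and Corollary~\ref{steinberg}. The conditions pass to $\bT(J)$: away from $\ell$ they are equations, and Fontaine--Laffaille representations are stable under sums and subquotients. The resulting map is onto because its image contains the generators.
\end{proof}

Taking $Q=\emptyset$ gives the canonical surjection $\sR\to\bT_\fm$. In general, $\sR^Q$ is topologically generated by traces of Frobenius outside $\Sigma\cup Q$. So its action commutes with Hecke operators and changes of level at $Q$. On the direct summand $M$ of $M(K_Q)$, it acts through $\sR\to\bT_\fm$.

\begin{lm}\label{cover}
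Under \textup{(D4)}, every $M(J)$ is torsion-free. If $J_1$ is normal in $J_0$ with quotient an $\ell$-group $\Delta$, then $\ovl M(J_1)$ is free over $\kappa[\Delta]$, with invariants $\ovl M(J_0)$.
\end{lm}

\begin{proof}
The long exact sequence for $\sL\to\sL/\lambda$ shows that $M(J)$ is torsion-free, and that $\ovl M(J)$ is the localized $\rH^d$ of $\sL/\lambda$. By neatness, level $J_1$ is a Galois cover of level $J_0$ with group $\Delta$. The localized Hochschild--Serre spectral sequence has a single row. It gives $\ovl M(J_1)^\Delta=\ovl M(J_0)$ and $\rH^1(\Delta,\ovl M(J_1))=0$. For an $\ell$-group, this vanishing implies freeness.
\end{proof}

\subsection{Local computations}\label{s:local}

\begin{setup}\leavevmode
\begin{itemize}
\item Let $v$ be a Taylor--Wiles place, so that $G$ is split at $v$. Let $B=TU$ be a Borel subgroup over $\cO_v$, with $T=\mathbb G_m^m$, modulus character $\delta$, and Weyl group $W$ acting by signed permutations. Put $X=T(F_v)/T(\cO_v)=\mathbb Z^m$.
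\item Let $\theta=(\theta_1,\dots,\theta_m)\colon X\to\kappa^\times$ be a character, and put $\mu=(f(\theta_1),\dots,f(\theta_m))\in X^*(T)$. Assume that $\mu$ is nonzero and dominant.
\item Let $P\supset B$ be the parabolic subgroup whose Levi factor $L$ has the roots orthogonal to $\mu$. Let $W_L$ be the Weyl group of $L$. The character $\mu$ extends to $P$.
\item Let $\Iw\subset J_0\subset K_v$ be the preimages of $B(\kappa_v)$ and $P(\kappa_v)$. The character $\mu$ maps both onto $\Delta_v$. Call the kernels $\Iw_1\subset J_1$.
\end{itemize}
\end{setup}

Since $f(\beta^{-1})=-f(\beta)$, the assignment $\theta\mapsto\mu$ is $W$-equivariant. If $\theta(\gamma^\vee)=1$, then $s_\gamma$ fixes $\theta$, hence $\mu$, so $\gamma$ is a root of $L$. Thus every $\theta'\in W_L\theta$ satisfies
\begin{equation}\label{separate}
f(\theta'_i)=\mu_i\ \text{ for all }i,\qquad\theta'(\gamma^\vee)\ne1\ \text{ for all roots }\gamma\text{ outside }L.
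\end{equation}

For $t\in T(F_v)$ with $tU(\cO_v)t^{-1}\subset U(\cO_v)$, let $[t]$ be the Hecke operator
\[
[t]x=\sum_{u\in U(\cO_v)/tU(\cO_v)t^{-1}}utx
\]
at level $\Iw_1$ or $\Iw$. Then $[t][t']=[tt']$. Let $e_\theta$ be the projector onto the part where the eigenvalues of every $[t]$ reduce to $\theta(t)$. It is defined both on finite $\cO$-modules and on finite-dimensional $\ovl{\mathbb Q}_\ell$-spaces.

Let $\pi_B$ be the normalized Jacquet module of an admissible representation $\pi$. The map $\pi^{\Iw_1}\to\pi_B$ takes $[t]$ to $\delta^{-1/2}(t)\,t$, and its kernel is killed by some $[t]$. We say that a character $\chi$ of $T(F_v)$ \emph{lifts} $\theta$ if $\chi\delta^{-1/2}$ reduces to $\theta$. We have $\delta^{1/2}(t)=\prod_i|t_i|^{N/2-i}$ and $q\equiv1\pmod\ell$. So if $\chi$ lifts $\theta$, then $w\chi$ lifts $w\theta$ for all $w\in W$, and
\begin{equation}\label{lifts}
q^{N/2-1}\chi_i(\varpi)^{\pm1}\equiv\theta_i^{\pm1},\qquad\chi(\gamma^\vee(\varpi))\equiv\theta(\gamma^\vee).
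\end{equation}

\begin{prop}\label{local}
Let $\pi$ be an irreducible tempered representation of $G(F_v)$, and $\psi$ a character of $\Delta_v$. Suppose that $J_0$ acts through $\psi\circ\mu$ on a vector $x\in\pi$ with $e_\theta x\ne0$. Then the parameter of $\pi$ is a sum of characters, and its twist by $|\cdot|^{1-N/2}$ satisfies \eqref{TWcond} with the character $\psi$.
\end{prop}

\begin{proof}
The image of $e_\theta x$ in $\pi_B$ is nonzero. So the image of $x$ has a nonzero component in the generalized eigenspace of some $\chi'$ lifting $\theta$. The Jacquet module $\pi_P$ has finite length, and is a direct sum indexed by cuspidal supports. The image of $x$ in the summand with support $\chi'$ is nonzero, since no other summand has the exponent $\chi'$. This summand therefore has an irreducible subquotient $\sigma$ containing the character $\psi\circ\mu$ of $L(\cO_v)$.

Extend $\psi$ to $F_v^\times$ by $\psi(\varpi)=1$, and apply Lemma~\ref{spherical} to the representation $\sigma\otimes(\psi\circ\mu)^{-1}$ of $L(F_v)$. We obtain an exponent $\chi\in W_L\chi'$ of $\sigma$ that is antidominant for $L$ and equals $\psi\circ\mu$ on $T(\cO_v)$. It lifts some $\theta'\in W_L\theta$. It is a subquotient of $\pi_B$, hence a quotient, because $T$ is commutative. So $\pi\hookrightarrow\Ind(\chi)$. Moreover
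\begin{equation}\label{nowall}
\chi\circ\gamma^\vee\ne|\cdot|\quad\text{for every positive root }\gamma.
\end{equation}
For roots of $L$ this follows from antidominance. For the others it follows from \eqref{separate} and \eqref{lifts}, as $|\varpi|\equiv1$.

Consider a descent $\chi\mapsto s_\gamma\chi$. The character $\chi\circ\gamma^\vee$ has positive real part and is not $|\cdot|$. The Levi subgroup of $\gamma$ is $\GL_2$ or $\mathrm{PGL}_2$ times a torus, so its principal series at $\chi$ is irreducible and isomorphic to the one at $s_\gamma\chi$. Inducing in stages gives $\Ind(\chi)\cong\Ind(s_\gamma\chi)$. Condition \eqref{nowall} persists, because $s_\gamma$ permutes the other positive roots and $s_\gamma\chi\circ\gamma^\vee$ has negative real part.

Iterating, we embed $\pi$ in $\Ind(w\chi)$ with $w\chi$ antidominant. By \eqref{casselman}, $\chi$ is unitary. By (A5), the parameter of $\pi$ is $\bigoplus_i(\chi_i\oplus\chi_i^{-1})$. After twisting, $\chi_i^{\pm1}$ has residual Frobenius eigenvalue $\beta=(\theta'_i)^{\pm1}$ by \eqref{lifts}. Its restriction to inertia is $\psi^{\pm\mu_i}=\psi^{f(\beta)}$ by \eqref{separate}.
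\end{proof}

Condition \eqref{TWcond} is unchanged by Frobenius semisimplification, so the conclusion applies to the local Galois representation itself.

\subsection{The Taylor--Wiles argument}

\begin{proof}[Proof of Theorem~\ref{RT}]
By faithful flatness we may enlarge $\cO$. Choose $Q$ as in Proposition~\ref{places}. We use the notation of \S\ref{s:local} for the products over $v\in Q$. The order of $W$ is prime to $\ell$.

\emph{Step 1: decomposing the original level.}
Since $q_v=1$ in $\kappa$ for $v\in Q$, the Iwahori--Matsumoto presentation identifies the Iwahori--Hecke algebra over $\kappa$ with $\kappa[X\rtimes W]$, and $[t]$ with $t$. The normalized trace from $\Iw$ to $K_Q$ becomes the average $\mathrm{av}_W$ over $W$. So $\ovl M(K_Q)=\ovl M(\Iw)^W$. Also $we_\theta w^{-1}=e_{w\theta}$.

The exponents of an unramified representation are the $W$-conjugates of its Satake parameter. Let $\theta$ be an eigencharacter of $X$ on the submodule generated by $\ovl M(K_Q)$. By Lemma~\ref{hecke} and \eqref{lifts}, the $\theta_{v,i}^{\pm1}$ are the eigenvalues of $\ovl\rho(\phi_v)$. In particular $\theta$ is $\kappa$-valued, and each $\mu_v$ is nonzero.

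For a set $\Omega$ of characters put $e_\Omega=\sum_{\theta\in\Omega}e_\theta$. Then $\ovl M(K_Q)$ is the direct sum of the $\sR^Q$-modules $\ovl M_\Omega=e_\Omega\ovl M(K_Q)$, where $\Omega$ runs over $W$-orbits. Fix an orbit with $\ovl M_\Omega\ne0$, and choose $\theta\in\Omega$ with $\mu$ dominant. This defines $L$, $J_0$, $J_1$ and $\Iw_1$.

\emph{Step 2: the auxiliary module.}
The index $[J_1:\Iw_1]=[J_0:\Iw]$ is congruent to $\#W_L$ modulo $\ell$. So there is a normalized trace $\mathrm{av}_L\colon M(\Iw_1)\to M(J_1)$. The endomorphism $\mathrm{av}_Le_\theta$ of $M(J_1)$ commutes with $\sR^Q$ and with $\Delta=J_0/J_1$. Put
\[
e=\lim_{k\to\infty}(\mathrm{av}_Le_\theta)^{k!},\qquad M_1=eM(J_1).
\]
Thus $M_1$ is the direct summand on which $\mathrm{av}_Le_\theta$ is invertible. By Lemma~\ref{cover}, $\ovl M_1$ is free over $\kappa[\Delta]$.

The space $M_1\otimes\mathbb C$ is spanned by $\Delta$-eigenvectors $x$ in the spaces $e\pi_Q^{J_1}$, with $\pi$ as in Lemma~\ref{hecke}. Each satisfies $e_\theta x\ne0$. As $e_\theta$ is the tensor product of the local projectors, Proposition~\ref{local} applies to $\pi_v$ for every $v\in Q$. So $\rho_\Pi$ satisfies \eqref{TWcond}, with $\psi$ the character of $\Delta_v$ on $x$. Since $M_1$ is torsion-free, $\sR^Q$ acts on it through $\sR_Q$, and the two actions of $\Delta$ agree.

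\emph{Step 3: a retraction.}
On $\ovl M(\Iw)$, the operator $\mathrm{av}_L$ is the average over $W_L$. Put $\Omega_L=W_L\theta$. For $x$ in $\ovl M(J_0)=\ovl M(\Iw)^{W_L}$ we have
\[
\mathrm{av}_Le_\theta x=\frac1{\#W_L}\sum_{w\in W_L}e_{w\theta}x=\frac1{\#\Omega_L}e_{\Omega_L}x.
\]
Hence $\ovl M_1^{\,\Delta}=e\ovl M(J_0)=e_{\Omega_L}\ovl M(J_0)$. In the same way, for $x\in\ovl M_\Omega$,
\[
\mathrm{av}_We_{\Omega_L}x=\frac{\#\Omega_L}{\#\Omega}\,x.
\]
The scalar is a unit in $\kappa$. So the $\sR^Q$-linear maps $e_{\Omega_L}$ and $\mathrm{av}_W$ exhibit $\ovl M_\Omega$ as a direct summand of $\ovl M_1^{\,\Delta}$. In particular $\ovl M_1\ne0$.

\emph{Step 4: freeness.}
The ring $\kappa[\Delta]$ has embedding dimension $\#Q$. Apply Lemma~\ref{free} to $\kappa[\Delta]\to\ovl\sR_Q$ and $\ovl M_1$. It shows that $\ovl M_1$ is free over $\ovl\sR_Q$, and that $\ovl\sR$ is an Artinian complete intersection. The coinvariants of $\Delta$ on $\ovl M_1$ are then free over $\ovl\sR$, and the norm identifies them with $\ovl M_1^{\,\Delta}$. By Step~3, every $\ovl M_\Omega$ is free over $\ovl\sR$. Hence so is $\ovl M(K_Q)$, and so is its direct summand $\ovl M$.

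Lift a basis of $\ovl M$ to a surjection $\sR^s\to M$. Since $M$ is torsion-free, the kernel vanishes modulo $\lambda$, and so it is zero. Thus $M$ is a nonzero free $\sR$-module, and the surjection $\sR\to\bT_\fm$ is injective. Finally, $\sR$ is finite flat over $\cO$ and $\ovl\sR$ is a complete intersection, so $\sR$ is one too.
\end{proof}

\section{Rigidity}\label{s:rigid}

We return to the setting of Theorem~\ref{main}, so $N=n+1$. For each $\lambda$ we choose $\mathbb C\cong\ovl{\mathbb Q}_\ell$ to induce $\lambda$ on $E$, and write $\rho=\rho_{\Pi,\lambda}$. Its Hodge--Tate weights lie in an interval $[a,b]$ independent of $\lambda$. We use the following observation twice.
\begin{itemize}
\item[($*$)] Finitely many distinct systems of algebraic Hecke eigenvalues remain distinct in $\ovl{\mathbb F}_\ell$, at places prime to $\ell$, for almost all $\lambda$.
\end{itemize}
Indeed, two systems differ at some fixed place by a nonzero algebraic number.

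\subsection{Rigidity of automorphic Galois representations}

Fix a totally imaginary quadratic extension $\tilde F/F$ in which all places of $\Sigma$ split. The base change $\tilde\Pi$ of $\Pi$ is cuspidal, since it is supercuspidal above $v_0$. Let $\tilde\Sigma$ be the set of places of $\tilde F$ that lie above $\Sigma$ or are finite and ramified over $F$.

\begin{lm}\label{irreducible}
For almost all $\lambda$, the restriction of $\ovl\rho$ to $\Gal_{\tilde F(\mu_\ell)}$ is absolutely irreducible.
\end{lm}

\begin{proof}
The parameter of $\Pi_{v_0}$ is a twist of an irreducible representation of a fixed finite group. So for large $\ell$, the representation $\ovl\rho$ is absolutely irreducible on a decomposition group at $v_0$, hence on $\Gal_{\tilde F}$. Its restriction to $\Gal_{\tilde F(\mu_\ell)}$ is semisimple, with commutant $\bigoplus_{j\bmod(\ell-1)}\mathrm{Hom}_{\Gal_{\tilde F}}(\ovl\rho,\ovl\rho\otimes\ve^j)$. It suffices to show that only $j=0$ contributes.

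Suppose that $\ovl\rho\cong\ovl\rho\otimes\ve^j$ on $\Gal_{\tilde F}$, with $|j|\le(\ell-1)/2$. Let $\omega$ be a fundamental character of sufficiently divisible level $k$ at a place above $\ell$. The characters of tame inertia in $\ovl\rho$ have the form $\omega^{-\sum_{i<k}h_i\ell^i}$ with $h_i\in[a,b]$ \cite[Th\'eor\`eme~5.3]{FL}. Also $\ovl\ve=\omega^s$, where $s=\sum_{i<k}\ell^i$. So $js$ is congruent modulo $(\ell-1)s$ to an integer of absolute value at most $(b-a)s$. For large $\ell$ this forces $|j|\le b-a$. Taking determinants gives $\ell-1\mid nj$, so $j=0$ once $\ell-1>n(b-a)$.
\end{proof}

We quote a theorem on change of level. For a place $w\nmid\ell$ of $\tilde F$, let $\sR_w^\square$ be the unrestricted $\GL_n$-lifting ring of $\ovl\rho$ at $w$.

\begin{thm}[{\cite[Theorem~5.2.1]{BG}}]\label{level}
Suppose that $\ell>\max(2n+2,b-a+2)$ is unramified in $\tilde F$ and prime to $\tilde\Sigma$, and that $\ovl\rho$ is absolutely irreducible on $\Gal_{\tilde F(\mu_\ell)}$. Let $w$ lie above $\Sigma$, and let $C$ be an irreducible component of $\mathrm{Spec}(\sR_w^\square\otimes\ovl{\mathbb Q}_\ell)$. Then $\ovl\rho|_{\Gal_{\tilde F}}$ has a lifting that lies on $C$ at $w$ and comes from a conjugate self-dual cuspidal representation $\tilde\Pi'$, with the same weight as $\tilde\Pi$ and unramified outside $\tilde\Sigma$.
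\end{thm}

This is the case of \emph{loc.\ cit.} in which the components at the other places are those through $\rho$. Above $\ell$ they are potentially diagonalizable by \cite[Lemma~1.4.3]{BLGGT}. The auxiliary CM extension there is taken soluble, and automorphy descends by \cite[Lemma~2.2.2]{BLGGT}.

\begin{prop}\label{isrigid}
For almost all $\lambda$, the representation $\ovl\rho$ is rigid, with $\Sigma^{\min}=\Sigma$ and $\Sigma^\lr=\emptyset$.
\end{prop}

\begin{proof}
By (A2) and Lemma~\ref{irreducible}, for almost all $\lambda$ the representation $\ovl\rho$ is symplectic, and Fontaine--Laffaille with regular weights above $\ell$. It remains to check Definition~\ref{rigid}(1) at a place $v\in\Sigma$. Take $w\mid v$, so that $\tilde F_w=F_v$. Given a component $C$, take $\tilde\Pi'$ from Theorem~\ref{level}.

At a place of $\tilde\Sigma$, the Swan conductor depends only on the residual representation. So the conductor exponent of $\tilde\Pi'$ there exceeds that of $\tilde\Pi$ by at most $n$. Its weight is fixed, so $\tilde\Pi'$ lies in a finite set independent of $\lambda$ and $C$. By strong multiplicity one and ($*$), for almost all $\lambda$ we have $\tilde\Pi'=\tilde\Pi$ for every $C$. The components are stable under strict equivalence, so $\rho$ lies on all of them. But $\Pi_v$ is generic, so $\rho$ lies on only one \cite[Lemma~1.3.2]{BLGGT}. Hence there is just one component.

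Enlarge $\cO$ if necessary. The ring $\sR_w^\square$ is reduced and flat of relative dimension $n^2$ \cite[Theorem~2.5]{Sho}, so it is a domain. Its minimally ramified quotient is formally smooth of the same dimension \cite[\S2.4.4]{CHT}, and so is the whole ring. The tangent space of $\sR_w^\square/\lambda$ has dimension $n^2+h^0(F_v,\mathfrak{gl}_n(1))$. Therefore $\rH^0(F_v,\mathfrak{gl}_n(1))$ vanishes, and so does its subspace $\rH^0(F_v,\fg(1))$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The ring $\sR_\lambda$ does not depend on $V$. Choose a totally definite space $V'$ of dimension $N$ that is split at all finite places except possibly $v_0$. It exists because the Hasse invariant at $v_0$ can be chosen to satisfy the product formula.

The representation $\Pi$ is of symplectic type, being the lift of $\pi$. Its parameter at $v_0$ is irreducible. At a real place its parameter is tempered with distinct half-integral weights, hence discrete. So all the local packets of $\Pi$ for $\SO(V')$ are nonempty. By (A4), $\Pi$ is the lift of an automorphic representation $\pi'$ of $\SO(V')$ of weight $\xi$, unramified outside $\Sigma$. Fix a neat level $K'$, hyperspecial outside $\Sigma$, with $(\pi')^{K'}\ne0$.

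For $(V',K')$ the Shimura variety is a finite set, so (D4) is automatic. Conditions (D0)--(D3) hold for almost all $\lambda$, by Lemma~\ref{irreducible} and Proposition~\ref{isrigid}. Theorem~\ref{RT} identifies $\sR_\lambda$ with the localized Hecke algebra of $(V',K')$. There are finitely many eigensystems of level $K'$ and weight $\xi$. By ($*$), for almost all $\lambda$ only that of $\Pi$ survives localization. The Hecke algebra is reduced and flat, and these eigenvalues lie in $\cO_\lambda$. So $\sR_\lambda=\cO_\lambda$.

Now put $M=\rH^d(\Sh(V,K),\sL_{\xi,\lambda})_{\fm_\lambda}$. After a fixed extension of $E$, almost all of the $\sL_{\xi,\lambda}$ are completions of one local system of lattices over its ring of integers. The cohomology of that local system is finitely generated. Hence $M$ is torsion-free for almost all $\lambda$.

By (A4), $\pi_\infty$ is a discrete series representation of weight $\xi$. So $\pi$ contributes to cuspidal cohomology in degree $d$ \cite[\S II.5]{BW}, and $M\ne0$. Lemma~\ref{hecke} now gives the canonical surjection $\cO_\lambda=\sR_\lambda\to\bT_{\lambda,\fm_\lambda}$. Its target is nonzero and torsion-free, so it is an isomorphism. The finitely generated torsion-free module $M$ is free over this ring.
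\end{proof}

\end{document}
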